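# Robust Quantum Hypothesis Testing: Exact Stein Exponents Under Adversarial Contamination

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies the problem of testing a quantum state $\rho$ against a state $\sigma$ whose copies are perturbed by an adversary. For probability distributions the problem was solved by Huber in 1965. For noncommuting states, the optimal error exponent has been known only as a regularized relative entropy, which involves unboundedly many copies. We evaluate this exponent in every finite dimension for contamination neighborhoods, trace-distance balls and their combinations. The answer is a one-dimensional integral of the single-copy Helstrom error. We first prove a strong converse and then give one detector that meets it at all perturbation levels simultaneously. For a pure null state under contamination the exponent has a closed form, which is in general strictly smaller than the least relative entropy to the neighborhood. Two extensions are also solved: 1) the null state is uncertain as well; 2) a constant fraction of the copies is replaced by an arbitrary entangled state.

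**Index Terms**—Quantum hypothesis testing, robust detection, Huber contamination, Stein exponent, hockey-stick divergence, fundamental limits.

## I. Introduction

*Background and Motivations:* The quantum Stein lemma [1], [2] says that $\rho^{\otimes n}$ can be distinguished from $\sigma^{\otimes n}$ with type II error $e^{-nD(\rho\|\sigma)+o(n)}$, where $D$ is the relative entropy. A real source is known only up to some accuracy, and part of its output may be tampered with. The state $\sigma$ should therefore be replaced by a neighborhood $\mathcal C$.

Classically, the standard neighborhoods have least favorable distributions, and a clipped likelihood ratio test is optimal [3], [4]. In the quantum case the exponent is
$$\lim_{n\to\infty}\frac1n\min_{\nu}D\Big(\rho^{\otimes n}\,\Big\|\int_{\mathcal C}\tau^{\otimes n}\,d\nu(\tau)\Big),\tag{1}$$
where $\nu$ ranges over probability measures, and in general this differs from $\min_{\tau\in\mathcal C}D(\rho\|\tau)$ [5]. To the best of our knowledge, (1) has not been evaluated for general noncommuting states, either for a contamination neighborhood or for a trace-distance ball.

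*Our Work and its Contributions:* We determine (1) for the neighborhoods that Huber treated. The main contributions are the following.

1. We give the exponent as an explicit integral, with a strong converse (Theorems 2 and 3).
2. One detector attains it for all neighborhoods at once. It also attains $D(\rho\|\sigma)$ when there is no attack (Theorem 3).
3. We obtain a closed form for pure null states and decide when it equals the least relative entropy (Theorem 4).
4. We find the exact exponent when both hypotheses are perturbed, and when a linear number of copies is replaced (Theorems 5 and 6).

*Related Literature:* Formula (1) is due to Berta, Brandão and Hirche [5]. Further gaps between composite and pairwise exponents were found in [6]. Regularized formulas for arbitrarily varying sources appear in [7], and strong converses in [8]. The closest work is that of Beigi, Rubboli and Tomamichel [9]. They give a single-copy criterion for when regularization can be dropped, whereas we evaluate the exponent whether or not that criterion holds. Hayashi and Fang [10] showed that the reverse sandwiched divergences govern a different composite problem.

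The authors of [11], [12] proved that $o(n)$ defective copies leave the Stein exponent unchanged. They allow superpositions of defect locations, which we do not, but we allow a linear number of defects. The reduction of a composite null hypothesis to its worst member was studied in [13], [14]. What is new in Theorem 5 is the value of the exponent.

Our formula is a truncation of Frenkel's integral for the relative entropy [15], in the form used by Hirche and Tomamichel [16] to define quantum $f$-divergences. That integral is related to the joint spectrum of $(\rho,\sigma)$ in [17]. Our detector estimates the polynomials $\operatorname{tr}(M-x\sigma)^j$, which are the argument-shift integrals of Mishchenko and Fomenko [18]. Lemma 2 is an isospectral refactorization in the spirit of [19]. Lemma 5 belongs to the family of commutativity results for quantized argument-shift algebras and Gaudin models [20], [21]. We prove both lemmas directly.

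*Organization:* Section II states the problem and Section III collects the tools. Section IV contains the main results and Section V the extensions. Section VI works out an example and Section VII concludes. The proofs are in the appendices.

*Notations:* $\mathcal D$ is the set of density matrices on $\mathbb C^d$, $d\ge2$. The positive and negative parts of a Hermitian $X$ are $X_\pm\ge0$, and $\{X\le\theta\}$ is a spectral projector. An operator on $n$ copies is *symmetric* if it commutes with all permutations of the copies. Logarithms are natural, and $\mathrm{kl}$ is the binary relative entropy.

## II. Problem Formulation

Fix $\rho,\sigma\in\mathcal D$. Under the null hypothesis the state of $n$ copies is $\rho^{\otimes n}$. A *detector* is a sequence of operators $0\le T_n\le I$, where $T_n$ is the outcome that accepts the null hypothesis.

### A. Attack Model

For $\varepsilon,\delta\ge0$ with $\varepsilon+\delta<1$, let
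$$\mathcal C(\varepsilon,\delta)\triangleq\big\{\tau\in\mathcal D:\ \operatorname{tr}\big((1-\varepsilon)\sigma-\tau\big)_+\le\delta\big\}.$$
Thus $\mathcal C(\varepsilon,0)=\{(1-\varepsilon)\sigma+\varepsilon\xi:\xi\in\mathcal D\}$ is the contamination neighborhood, and $\mathcal C(0,\delta)$ is the trace-distance ball of radius $\delta$. Under the alternative, an adversary who knows the detector prepares each copy in a state of $\mathcal C(\varepsilon,\delta)$.

### B. Asymptotic Detection Performance

The worst-case type II errors against identical and against varying perturbations are
$$\beta(T_n)\triangleq\max_{\tau}\operatorname{tr}T_n\tau^{\otimes n},\qquad \bar\beta(T_n)\triangleq\max_{\tau_1,\dots,\tau_n}\operatorname{tr}T_n(\tau_1\otimes\dots\otimes\tau_n),$$
where all states range over $\mathcal C(\varepsilon,\delta)$.

A detector is *admissible* if $\liminf_n\operatorname{tr}T_n\rho^{\otimes n}>0$, and *reliable* if $\operatorname{tr}T_n\rho^{\otimes n}\to1$. We call $R$ the *Stein exponent* if two conditions hold:

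- No admissible detector has a type II error exponent above $R$, even along a subsequence.
- Reliable detectors attain every exponent below $R$.

### C. Problems of Interest

We ask what the Stein exponent is, and whether it can be attained without knowing $(\varepsilon,\delta)$.

## III. Preliminary: Symmetric States and Observables

**Theorem 1** (Quantum de Finetti theorems [22], [23]).

1. *Let $\omega_n$ be symmetric states on $n$ copies, with $n\to\infty$. There are a subsequence and a probability measure $\nu$ on $\mathcal D$ such that, for every $k$, the $k$-copy marginals converge to $\int\xi^{\otimes k}d\nu(\xi)$.*
2. *There is a unitarily invariant probability measure $d\xi$ on $\mathcal D$ such that every symmetric state on $k$ copies is at most $(k+1)^{d^2}\int\xi^{\otimes k}d\xi$.*

The first statement is the theorem of [22], applied after a diagonal extraction of convergent marginals.

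We also use quantum U-statistics [24]. A polynomial in the entries of a complex $d\times d$ matrix $M$ has a unique expression $p(M)=\sum_k\operatorname{tr}(O_kM^{\otimes k})$ with symmetric $O_k$. For $n\ge\deg p$, put
$$\hat p\triangleq\sum_k\binom nk^{-1}\sum_{|A|=k}(O_k)_A,$$
where $(O_k)_A$ acts on the copies in $A$. This operator is Hermitian if $p$ is real on Hermitian matrices. Moreover,
$$\operatorname{tr}\hat p\,\xi^{\otimes n}=p(\xi)\quad(\xi\in\mathcal D),\qquad\|\hat p\|=O(1),\qquad\|\hat p\hat q-\widehat{pq}\|=O(1/n).\tag{2}$$
The last bound holds because two random subsets of bounded size intersect with probability $O(1/n)$. The constants are uniform over polynomials with bounded degree and bounded coefficients.

## IV. Main Results

### A. Technical Preliminaries

For $\gamma\ge0$ define
$$E(\gamma)\triangleq\operatorname{tr}(\rho-\gamma\sigma)_+,\qquad P(\gamma)\triangleq1-E(\gamma).$$
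The function $E$ is the hockey-stick divergence. The function $P$ is the Helstrom error, that is, the minimum of $\operatorname{tr}\rho(I-T)+\gamma\operatorname{tr}\sigma T$ over single-copy tests $T$. It is continuous and nondecreasing, and $0\le P(\gamma)\le\min\{1,\gamma\}$.

Frenkel's formula [15], [16] states that
$$D(\rho\|\sigma)=\int_0^\infty\big[\min\{1,\gamma\}-P(\gamma)\big]\frac{d\gamma}\gamma,\tag{3}$$
where both sides may be infinite. We define
$$\boxed{R_\rho(\varepsilon,\delta)\triangleq\int_0^\infty\Big[\min\{1,\gamma\}-P\big((1-\varepsilon)\gamma\big)-(\varepsilon+\delta)\gamma\Big]_+\frac{d\gamma}\gamma.}\tag{4}$$
Then $R_\rho(0,0)=D(\rho\|\sigma)$. If $\varepsilon+\delta>0$, the integrand is at most $1$ and vanishes for $\gamma\ge1/(\varepsilon+\delta)$. In that case $R_\rho$ is finite and continuous in $\rho$.

### B. Fundamental Limits

The following strong converse is proved in Appendix A.

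**Theorem 2.** *Every admissible detector satisfies*
$$\limsup_{n\to\infty}-\frac1n\log\beta(T_n)\le R_\rho(\varepsilon,\delta).$$

### C. Achievability

For $j=1,\dots,d$ and $x=0,\dots,d-1$, let
$$p_{j,x}(M)\triangleq\operatorname{tr}(M-x\sigma)^j-\operatorname{tr}(\rho-x\sigma)^j.$$
The right side has degree at most $d-1$ in $x$. Hence all $p_{j,x}(M)$ vanish exactly when $M-x\sigma$ and $\rho-x\sigma$ have the same characteristic polynomial for every real $x$. We write $M\sim\rho$ in this case. Put
$$J\triangleq\sum_{j,x}p_{j,x}^2,\qquad H_n\triangleq\sum_{j,x}\hat p_{j,x}^{\,2}\ge0.$$
By (2) there is a constant $c_0$ with
$$\operatorname{tr}H_n\rho^{\otimes n}\le c_0/n.\tag{5}$$

> **Algorithm 1** (the detector $\Pi_n=\{H_n\le n^{-1/2}\}$)
>
> 1: Measure the observable $H_n$ on the $n$ copies.
>
> 2: Accept the null hypothesis if the outcome is at most $n^{-1/2}$, and reject it otherwise.

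Its performance is established in Appendix B.

**Theorem 3.** *The detector $(\Pi_n)$ is reliable, and for every $(\varepsilon,\delta)$,*
$$\lim_{n\to\infty}-\frac1n\log\beta(\Pi_n)=\lim_{n\to\infty}-\frac1n\log\bar\beta(\Pi_n)=R_\rho(\varepsilon,\delta).$$

Thus $R_\rho(\varepsilon,\delta)$ is the Stein exponent against both identical and varying perturbations. Since $\Pi_n$ does not depend on $(\varepsilon,\delta)$, protection against a large attack costs nothing in the exponent when the attack is small or absent.

**Remark 1.** The exponent depends on the two states only through $E$, and by the same formula as for commuting states. Up to elementary terms, it is a Hirche–Tomamichel $f$-divergence with $f''(\gamma)=1/\gamma$ on an interval and $f''=0$ elsewhere. The endpoints of the interval play the role of Huber's clipping levels.

**Remark 2.** Both theorems are proved by differentiating the worst-case error in the size of the neighborhood. The derivative is governed by a non-Hermitian matrix $\tau Z$, where $\tau$ is the best attack and $Z$ is a gradient. Optimality of the attack makes $J(\tau Z)$ a sum of real squares, and the condition $\tau Z\sim\rho$ determines the derivative. The filter $e^{-snH_n}$ then suppresses the contributions that violate this condition.

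### D. Special Case: Pure Null State

The next theorem is proved in Appendix C.

**Theorem 4.** *Let $\rho=|\psi\rangle\langle\psi|$ and $0<\varepsilon<1$. Then*
$$R_\rho(\varepsilon,0)=-\langle\psi|\log\big((1-\varepsilon)\sigma+\varepsilon I\big)|\psi\rangle.$$
*This equals $\min_{\tau\in\mathcal C(\varepsilon,0)}D(\rho\|\tau)$ if $\psi$ is an eigenvector of $\sigma$, and is strictly smaller otherwise.*

So Huber's exponent has an exact quantum counterpart, although in general no single state is least favorable.

## V. Extension

In this section the null hypothesis is composite too. Admissibility and reliability then refer to the smallest acceptance probability over the null states.

### A. Uncertain Null State

Let the null states be $\xi^{\otimes n}$, where $\xi$ ranges over a nonempty compact set $\mathcal N\subseteq\mathcal D$. For example, $\mathcal N$ may be a neighborhood of $\rho$ of the above type. The proof of the following is in Appendix D.

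**Theorem 5.** *If $\varepsilon+\delta>0$, the Stein exponent for both $\beta$ and $\bar\beta$ is $\min_{\xi\in\mathcal N}R_\xi(\varepsilon,\delta)$.*

### B. Fixed Number of Compromised Copies

Now the adversary selects a set $A$ of copies, unknown to the detector, and replaces them by an arbitrary joint state $\omega_A$. The alternative states are $\sigma^{\otimes A^c}\otimes\omega_A$ with $|A|\le\varepsilon n$. The null states are $\rho^{\otimes A^c}\otimes\omega_A$ with $|A|\le\varepsilon_0n$. Define
$$S_\rho(\varepsilon)\triangleq\int_0^\infty\big[\min\{1-\varepsilon,\gamma\}-P(\gamma)\big]_+\frac{d\gamma}\gamma.\tag{6}$$
The proof of the following is in Appendix E.

**Theorem 6.** *Let $\sigma>0$, $0<\varepsilon<1$ and $0\le\varepsilon_0<1$. The Stein exponent is*
$$\min_{\xi\in\mathcal D}S_{(1-\varepsilon_0)\rho+\varepsilon_0\xi}(\varepsilon).$$
*If $\varepsilon_0=0$, Algorithm 1 attains it for all $\varepsilon$ simultaneously.*

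## VI. Numerical Examples

Take $\rho=|+\rangle\langle+|$ and $\sigma=|0\rangle\langle0|$, so that $P(\gamma)=\big(1+\gamma-\sqrt{1+\gamma^2}\big)/2$. Theorem 4 gives $R_\rho(\varepsilon,0)=-\frac12\log\varepsilon$.

For the trace-distance ball, $-\partial_\delta R_\rho(0,\delta)$ is the length of the interval on which the integrand of (4) is positive. For $\delta<1/\sqrt2$, the endpoints of this interval are $\frac{(2\delta-1)_+}{2\delta(1-\delta)}$ and $\frac{1+2\delta}{2\delta(1+\delta)}$. Integration gives
$$R_\rho(0,\delta)=\begin{cases}-\frac12\log\big(\delta(1+\delta)\big),&0<\delta\le1/2,\\[2pt]-\frac12\log\big(4\delta^2(1-\delta^2)\big),&1/2\le\delta\le1/\sqrt2,\\[2pt]0,&\delta\ge1/\sqrt2.\end{cases}$$
Table I lists some values. It also shows the exponent $-\log\frac{1+\varepsilon}2$ of the detector that checks each copy against $|+\rangle$.

**Table I.** Error exponents in nats.

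| $\varepsilon$ or $\delta$ | 0.01 | 0.1 | 0.3 | 0.5 |
|---|---|---|---|---|
| Algorithm 1, trace-distance ball | 2.298 | 1.104 | 0.471 | 0.144 |
| Algorithm 1, contamination | 2.303 | 1.151 | 0.602 | 0.347 |
| Copy-by-copy check, contamination | 0.683 | 0.598 | 0.431 | 0.288 |

## VII. Conclusion and Future Work

We determined the quantum Stein exponent under contamination, trace-distance perturbations and replacement of a constant fraction of the copies. Against a fixed null state, each exponent is a truncation of Frenkel's integral, and one detector attains all of them. Our results do not cover the Chernoff and Hoeffding exponents, or adversaries who choose the compromised positions adaptively or in superposition. These are natural next problems.

## Appendix A: The Proof of Theorem 2

The case $\varepsilon=\delta=0$ follows from [2] and (3). Otherwise put $t_0=\varepsilon+\delta$ and $\eta=\varepsilon/t_0$. For $0<t<1$ define
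$$\mathcal C_t=\mathcal C\big(\eta t,(1-\eta)t\big),\qquad R_\rho(t)=R_\rho\big(\eta t,(1-\eta)t\big),\qquad\sigma_t=(1-\eta t)\sigma.$$
Let $\mathcal B$ be the compact convex set of Hermitian $B$ with $\operatorname{tr}B=\eta$ and $\operatorname{tr}B_+\le1$. Then
$$\mathcal C_t=\{\sigma_t+tB:B\in\mathcal B\}\cap\mathcal D.$$
Taking $B=\xi-(1-\eta)\sigma$ with $\xi\in\mathcal D$ shows that $\mathcal C_t$ contains every state that dominates $(1-t)\sigma$. In particular, for $t\ge t_0$ it contains
$$\tau_0\triangleq(1-t_0)\sigma+t_0I/d>0.$$

We need three lemmas. The first computes the derivative of the claimed exponent.

**Lemma 1.** *Suppose that $\rho>0$ or $\eta=1$. Consider the equations*
$$\operatorname{tr}(\rho-b\sigma_t)_+=tb,\qquad\operatorname{tr}(a\sigma_t-\rho)_+=(1-\eta)ta,\tag{7}$$
*where the second is omitted if $\eta=1$. They have unique positive solutions $b(t)$ and $a(t)$. The function $R_\rho(t)$ is continuously differentiable, and*
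$$-R_\rho'(t)=\frac{(b(t)-1)_++(1-\eta)(1-a(t))_+}{1-\eta t}.\tag{8}$$
*If $\rho\in\mathcal C_t$, then $R_\rho(t)=R_\rho'(t)=0$.*

*Proof.* The function $\operatorname{tr}(\rho-b\sigma_t)_+-tb$ decreases strictly from $1$ to $-\infty$. If $\rho>0$, the function $\operatorname{tr}(\sigma_t-\rho/a)_+$ vanishes for small $a$, increases strictly once it is positive, and tends to $1-\eta t>(1-\eta)t$. So the roots exist, are unique, and depend continuously on $t$. Since $\operatorname{tr}(\rho-\sigma_t)=\eta t$, each of the conditions $b(t)\le1$ and $a(t)\ge1$ is equivalent to $\rho\in\mathcal C_t$.

Put $c=1-\eta t$ and substitute $u=c\gamma$ in (4). This gives $R_\rho(t)=\int_0^\infty[\min\{g_1,g_2\}]_+\,du$, where
$$g_1=\frac{E(u)}u-\frac tc,\qquad g_2=\operatorname{tr}(\sigma-\rho/u)_+-\frac{(1-\eta)t}c.$$
The minimum is $g_2$ for $u\le c$ and $g_1$ for $u\ge c$. We have $g_1>0$ exactly when $u<cb(t)$. If $\eta<1$, we have $g_2>0$ exactly when $u>ca(t)$. If $\eta=1$, then $g_2$ does not depend on $t$.

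Locally in $t$, the integrand is uniformly Lipschitz and has bounded support. Since $(t/c)'=1/c^2$, differentiation under the integral gives (8). If $\rho\in\mathcal C_t$, both the integrand and (8) vanish. ∎

Call $(t,B,Z)$ *stationary* if $\tau=\sigma_t+tB>0$, $Z>0$, $\operatorname{tr}\tau Z=1$, and $B$ maximizes $\operatorname{tr}BZ$ over $\mathcal B$.

**Lemma 2.** *Let $(t,B,Z)$ be stationary.*

1. *For real $x$, the characteristic polynomial of $\tau Z-x\sigma$ has real coefficients.*
2. *If $\rho>0$ and $\tau Z\sim\rho$, then $(1-\operatorname{tr}\sigma Z)/t=-R_\rho'(t)$.*

*Proof.* If $Z$ is scalar, then $Z=I$ and 1) is clear. In 2), $\rho-\sigma_t$ then has the spectrum of $\tau-\sigma_t$. So $\rho\in\mathcal C_t$ and both sides vanish.

Otherwise let $a<b$ be the extreme eigenvalues of $Z$. Since $\tau>0$ and $\operatorname{tr}\tau Z=1$, we have $0<a<1<b$. On $\mathcal B$,
$$\operatorname{tr}BZ\le b\operatorname{tr}B_+-a\operatorname{tr}B_-\le b-(1-\eta)a,$$
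and equality is attainable. Hence the maximizer satisfies
$$\operatorname{tr}B_+=1,\qquad\operatorname{tr}B_-=1-\eta,\qquad ZB_+=bB_+,\qquad ZB_-=aB_-.$$
In particular, $B$ commutes with $Z$.

1): For real $x,y$ we have $\tau Z-x\sigma-yI=\sigma U+V$, where $U=(1-\eta t)Z-xI$ and $V=tBZ-yI$ are commuting Hermitian matrices. If $U$ is invertible, then $\det(\sigma U+V)=\det(\sigma+VU^{-1})\det U$ is real. The remaining values of $x$ follow by continuity.

2): Suppose that $X,W,N\ge0$ and $NX=0$. With respect to $\ker N\oplus\operatorname{ran}N$, the matrix $X-WN$ is block triangular. Its first diagonal block is the restriction of $X$, and its second is similar to a negative semidefinite matrix. So its positive eigenvalues sum to $\operatorname{tr}X$.

Apply this observation to
$$\tau Z-b\sigma_t=tbB_+-\Big(\sigma_t+\frac{ta}{b-a}B_-\Big)(bI-Z),$$
$$a\sigma_t-\tau Z=taB_--\Big(\sigma_t+\frac{tb}{b-a}B_+\Big)(Z-aI).$$
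Because $\tau Z\sim\rho$, it follows that $b$ and $a$ solve (7). Finally, the identity $1=\operatorname{tr}\tau Z=(1-\eta t)\operatorname{tr}\sigma Z+t\big(b-(1-\eta)a\big)$ rearranges to
$$\frac{1-\operatorname{tr}\sigma Z}t=\frac{(b-1)+(1-\eta)(1-a)}{1-\eta t},$$
which is (8). ∎

To keep the worst-case states invertible we add a barrier. Fix $\kappa\in(0,1)$ and put
$$\rho_\kappa=\frac{\rho+\kappa I}{1+d\kappa},\qquad G(t)=(1+d\kappa)R_{\rho_\kappa}(t).$$
Choose $t_1\in(t_0,1)$ with $\rho_\kappa\ge(1-t_1)\sigma$. Then $\rho_\kappa\in\mathcal C_{t_1}$ and $G(t_1)=0$.

For a nonzero symmetric $T\ge0$ on $n$ copies, define
$$T^{[s]}=e^{-snH_n}Te^{-snH_n},\qquad\varphi_T(t,s)=\max_{\tau\in\mathcal C_t}\Big\{\frac1n\log\operatorname{tr}T^{[s]}\tau^{\otimes n}+\kappa\log\det\tau\Big\}.$$
Here $H_n$ is still built from $\rho$.

**Lemma 3.** *For every $\zeta>0$ there is $K_0>0$ with the following property. For each $K\ge K_0$ there is $n_0$ such that*
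$$\varphi_T(t',K|t'-t|)+G(t')\le\varphi_T(t,0)+G(t)+\zeta\tag{9}$$
*for all $n\ge n_0$, all nonzero symmetric $T\ge0$, and all $t,t'\in[t_0,t_1]$.*

*Proof.* The proof has four parts.

**Part I.** We bound the maximizers away from the boundary. Let $\tau$ attain $\varphi_T(t,s)$ with $t\ge t_0$. The state $(\tau+\tau_0)/2\in\mathcal C_t$ dominates both $\tau/2$ and $\tau_0/2$. Comparing it with $\tau$ gives
$$\kappa\log\det\tau\ge-\log2+\kappa\log\det(\tau_0/2).$$
Since the eigenvalues of $\tau$ are at most $1$, we get $\tau\ge mI$ with $m=2^{-1/\kappa}\det(\tau_0/2)$.

**Part II.** We choose $K_0$. Let $\mathcal Z$ be the set of triples $(t,B,Y)$ such that $t\in[t_0,t_1]$, $\tau=\sigma_t+tB\ge mI$, $Y\ge0$, and $(t,B,Z)$ is stationary for
$$Z=\frac{Y+\kappa\tau^{-1}}{1+d\kappa}.$$
This set is closed. It is also bounded, because $\operatorname{tr}\tau Y=1$.

We have $\tau Z=(\tau Y+\kappa I)/(1+d\kappa)$. By Lemma 2, every $p_{j,x}(\tau Y)$ is therefore real on $\mathcal Z$, so $J(\tau Y)\ge0$. If $J(\tau Y)=0$, then $\tau Y\sim\rho$, and hence $\tau Z\sim\rho_\kappa$. By Lemma 2 again, the continuous function
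$$Q=(1+d\kappa)\frac{1-\operatorname{tr}\sigma Z}t+G'(t)$$
vanishes wherever $J(\tau Y)$ does. By compactness there is $K_0>0$ such that
$$|Q|\le\zeta/2+2K_0J(\tau Y)\quad\text{on }\mathcal Z.\tag{10}$$

**Part III.** We bound the derivatives. For a state $\tau$ attaining $\varphi_T(t,0)$, put $W=(\tau-\sigma)/t$ and
$$\lambda=\frac{\operatorname{tr}T(W\otimes\tau^{\otimes(n-1)})}{\operatorname{tr}T\tau^{\otimes n}}+\kappa\operatorname{tr}\tau^{-1}W,\qquad\mu=\frac{\operatorname{Re}\operatorname{tr}TH_n\tau^{\otimes n}}{\operatorname{tr}T\tau^{\otimes n}}.$$
Fix $K\ge K_0$. We claim that for large $n$, uniformly in $T$, $t\in[t_0,t_1]$ and the maximizer,
$$|\lambda+G'(t)|-2K\mu\le\zeta.\tag{11}$$

Suppose not. Take violating $T_n$ and $\tau_n=\sigma_{t^{(n)}}+t^{(n)}B_n$ along a sequence $n\to\infty$. We may assume that $t^{(n)}\to t$ and $B_n\to B$, so that $\tau_n\to\tau\ge mI$. Apply Theorem 1 to the states
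$$\omega_n=\frac{(\tau_n^{1/2})^{\otimes n}\,T_n\,(\tau_n^{1/2})^{\otimes n}}{\operatorname{tr}T_n\tau_n^{\otimes n}}.$$
Let $\xi$ have the limiting law $\nu$, and put $Y=\tau^{-1/2}\xi\tau^{-1/2}$. Then $Y\ge0$ and $\operatorname{tr}\tau Y=1$. For operators $X_n\to X$ on a fixed number $k$ of copies,
$$\frac{\operatorname{tr}T_n(X_n\otimes\tau_n^{\otimes(n-k)})}{\operatorname{tr}T_n\tau_n^{\otimes n}}\to\mathbb E\operatorname{tr}XY^{\otimes k},\tag{12}$$
and the left side has modulus at most $\|X_n\|/m^k$.

We show that $(t,B,Y)\in\mathcal Z$ almost surely. Fix $B'\in\mathcal B$ and $w>0$. For large $n$, the state
$$\tau_n'=\tau_n+\frac wn\,t^{(n)}(B'-B_n)$$
belongs to $\mathcal C_{t^{(n)}}$. Maximality of $\tau_n$ gives
$$\frac{\operatorname{tr}T_n(\tau_n')^{\otimes n}}{\operatorname{tr}T_n\tau_n^{\otimes n}}\Big(\frac{\det\tau_n'}{\det\tau_n}\Big)^{\kappa n}\le1.$$
Expand the first factor binomially, using the symmetry of $T_n$. Its $k$th term is bounded by $C^k/k!$ for a constant $C$, so (12) may be applied term by term. The limit is
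$$\mathbb E\exp\Big(wt\operatorname{tr}\big[(B'-B)(Y+\kappa\tau^{-1})\big]\Big)\le1.$$
This holds for every $w>0$, so $\operatorname{tr}(B'-B)Z\le0$ almost surely. Letting $B'$ range over a countable dense subset of $\mathcal B$ proves that $(t,B,Y)\in\mathcal Z$ almost surely.

By (12), $\lambda+G'(t^{(n)})\to\mathbb EQ$. To treat $\mu$, note that
$$(\tau_n^{-1/2})^{\otimes n}\,\hat p\,(\tau_n^{1/2})^{\otimes n}=\hat q,\qquad q(M)=p(\tau_n^{1/2}M\tau_n^{-1/2}).$$
Thus $\mu=\operatorname{Re}\sum_{j,x}\operatorname{tr}\omega_n\hat q_{j,x}^{\,2}$. Since $\tau^{1/2}\xi\tau^{-1/2}=\tau Y$, (2) yields $\mu\to\mathbb EJ(\tau Y)$. By (10), the limit of the left side of (11) is at most $\zeta/2$. This contradiction proves (11).

**Part IV.** We integrate. Let $\iota$ be the sign of $t'-t$, and put
$$\Psi(r)=\varphi_T(t+\iota r,Kr)+G(t+\iota r),\qquad0\le r\le|t'-t|.$$
Parametrizing states by $B$, we can write $\Psi(r)=\max_Bf(r,B)$. The function $f$ is continuously differentiable wherever the corresponding state is positive definite. By Part I the maximizers lie in a compact subset of that region, so $\Psi$ is Lipschitz.

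At an interior point of differentiability, $\Psi'$ equals $\partial_rf$ at any maximizer. We have $\partial_t(\sigma_t+tB)=W$ and $\partial_sT^{[s]}=-n(H_nT^{[s]}+T^{[s]}H_n)$. Therefore
$$\Psi'=\iota(\lambda+G')-2K\mu,$$
where $\lambda$ and $\mu$ are computed for the operator $T^{[Kr]}$. By (11), $\Psi'\le\zeta$, and (9) follows. ∎

*Proof of Theorem 2.* Averaging $T_n$ over permutations changes neither error, so we may assume that it is symmetric. Pass to a subsequence on which $-\frac1n\log\beta(T_n)$ tends to its upper limit $L$.

We must check that filtering does not destroy the acceptance probability. The functions
$$F_n(z)=\operatorname{tr}\big(\rho^{\otimes n}T_ne^{-znH_n}\big)$$
are holomorphic and bounded by $1$ on $\operatorname{Re}z>0$. For $s>0$, the Cauchy–Schwarz inequality and (5) give
$$|F_n(s)-\operatorname{tr}T_n\rho^{\otimes n}|^2\le\operatorname{tr}\rho^{\otimes n}(I-e^{-snH_n})^2\le c_0s.$$
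By Montel's theorem, a further subsequence converges to a holomorphic $F$. Admissibility and the last bound show that $F\not\equiv0$, so the zeros of $F$ are isolated.

Given $\kappa$ and $\zeta$, choose $K\ge K_0$ such that $F(s)\ne0$ at $s=K(t_1-t_0)$. Cauchy–Schwarz also gives $\operatorname{tr}T_n^{[s]}\rho^{\otimes n}\ge|F_n(s)|^2$. Since $\rho_\kappa\in\mathcal C_{t_1}$ and $\rho_\kappa\ge\rho/(1+d\kappa)$,
$$\liminf_n\varphi_{T_n}(t_1,s)\ge-\log(1+d\kappa)+\kappa\log\det\rho_\kappa.$$
On the other hand, $\varphi_{T_n}(t_0,0)\le\frac1n\log\beta(T_n)$. Lemma 3 with $t=t_0$ and $t'=t_1$ now gives
$$L\le(1+d\kappa)R_{\rho_\kappa}(t_0)+\zeta+\log(1+d\kappa)-\kappa\log\det\rho_\kappa.$$
As $\zeta,\kappa\to0$, the right side tends to $R_\rho(\varepsilon,\delta)$. ∎

## Appendix B: The Proof of Theorem 3

**Lemma 4.** *Let $\varepsilon+\delta>0$.*

1. *For every $R<R_\rho(\varepsilon,\delta)$ there is $\theta>0$ such that $\beta(\{H_n\le\theta\})\le e^{-nR}$ for large $n$.*
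2. *Symmetric $T_n\ge0$ satisfy $\bar\beta(T_n)\le e^{o(n)}\beta(T_n)$.*

*Proof.* 1): Apply Lemma 3 with $T=I$, $t=t_1$, $t'=t_0$ and $s=K_0(t_1-t_0)$. Since $\varphi_I(t_1,0)\le0$, we get $\varphi_I(t_0,s)\le-G(t_0)+\zeta$.

Given $\tau\in\mathcal C_{t_0}$, insert the state $(1-\kappa)\tau+\kappa\tau_0$ into this bound, and use $\{H_n\le\theta\}\le e^{2sn\theta}I^{[s]}$. This gives
$$\frac1n\log\beta(\{H_n\le\theta\})\le-G(t_0)+\zeta+2s\theta-\log(1-\kappa)-\kappa\log\det(\kappa\tau_0).$$
Choose first $\kappa$ and $\zeta$, and then $\theta$, sufficiently small.

2): Fix $\kappa\in(0,1)$. The state $(1-\kappa)\tau+\kappa\tau_0$ dominates $(1-\kappa)\tau'$ for all $\tau'$ near $\tau$. By compactness there are $\xi_1,\dots,\xi_N\in\mathcal C_{t_0}$ such that every $\tau\in\mathcal C_{t_0}$ satisfies $(1-\kappa)\tau\le\xi_l$ for some $l$.

Given $\tau_1,\dots,\tau_n$, let $\xi_l$ be used $n_l$ times, and put $\bar\xi=\sum_ln_l\xi_l/n\in\mathcal C_{t_0}$. In the expansion of $\bar\xi^{\otimes n}$, the terms with counts $(n_l)$ have total weight at least $(n+1)^{-N}$. By symmetry of $T_n$,
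$$\operatorname{tr}T_n(\tau_1\otimes\dots\otimes\tau_n)\le(1-\kappa)^{-n}(n+1)^N\operatorname{tr}T_n\bar\xi^{\otimes n}.$$
Since $\kappa$ is arbitrary, 2) follows. ∎

*Proof of Theorem 3.* By (5) and Markov's inequality, $\operatorname{tr}\Pi_n\rho^{\otimes n}\ge1-c_0/\sqrt n$.

For every $\theta>0$ we eventually have $\Pi_n\le\{H_n\le\theta\}$. So Lemma 4 gives the lower bound on both exponents when $\varepsilon+\delta>0$. Since $\sigma\in\mathcal C(0,\delta)$ and $R_\rho(0,\delta)\uparrow R_\rho(0,0)$ as $\delta\downarrow0$, the lower bound also holds at $(0,0)$. The upper bound follows from Theorem 2 and $\beta\le\bar\beta$. ∎

## Appendix C: The Proof of Theorem 4

Take $\eta=1$ and put $M_t=\sigma_t+tI$. The matrix $\rho-b\sigma_t$ has at most one positive eigenvalue. So (7) gives $\det(bM_t-\rho)=0$, that is, $b(t)=\langle\psi|M_t^{-1}|\psi\rangle\ge1$. By (8),
$$-R_\rho'(t)=\frac{b(t)-1}{1-t}=\langle\psi|(I-\sigma)M_t^{-1}|\psi\rangle=\frac d{dt}\langle\psi|\log M_t|\psi\rangle.$$
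Both $R_\rho(t)$ and $\log M_t$ tend to zero as $t\to1$. This proves the formula.

If $\psi$ is an eigenvector of $\sigma$, then $\tau=(1-\varepsilon)\sigma+\varepsilon\rho$ has $D(\rho\|\tau)=R_\rho(\varepsilon,0)$.

For a general $\tau=(1-\varepsilon)\sigma+\varepsilon\xi$ we have $M_\varepsilon-\tau=\varepsilon(I-\xi)$. Put $v_s=(M_\varepsilon+sI)^{-1}\psi$. Applying the resolvent identity twice gives
$$D(\rho\|\tau)-R_\rho(\varepsilon,0)=\int_0^\infty\langle\psi|(\tau+sI)^{-1}-(M_\varepsilon+sI)^{-1}|\psi\rangle\,ds\ge\varepsilon\int_0^\infty\langle v_s|I-\xi|v_s\rangle\,ds\ge0.$$
If the left side is zero, all $v_s$ lie in $\ker(I-\xi)$, which has dimension at most one. So does $\psi=\lim_{s\to\infty}sv_s$. Hence $v_s$ is proportional to $\psi$, and $\psi$ is an eigenvector of $\sigma$. The minimum over $\tau$ is attained by lower semicontinuity, so the claim follows. ∎

## Appendix D: The Proof of Theorem 5

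The converse is Theorem 2 applied to a minimizing state.

Let $R<\min_{\xi\in\mathcal N}R_\xi(\varepsilon,\delta)$. For each $\xi\in\mathcal N$, build $J^\xi$ and $H_n^\xi$ from $\xi$ in place of $\rho$, and take $\theta_\xi$ from Lemma 4. The open sets $\{J^\xi<\theta_\xi/2\}$ cover $\mathcal N$. Choose a finite subcover with centers $\xi_1,\dots,\xi_N$.

Let $f_i:\mathbb R\to[0,1]$ be continuous, equal to $1$ below $\theta_{\xi_i}/2$ and to $0$ above $\theta_{\xi_i}$. With $h(w)=\min\{w,1\}$, set
$$T_n=h\Big(\sum_if_i(H_n^{\xi_i})\Big)\le\sum_i\{H_n^{\xi_i}\le\theta_{\xi_i}\}.\tag{13}$$
By Lemma 4, this detector has exponent at least $R$ for both $\beta$ and $\bar\beta$.

Given $\zeta>0$, approximate first $h$ and then the $f_i$ uniformly by polynomials on the relevant bounded intervals. By (2), we obtain a polynomial $q$ such that
$$\limsup_n\|T_n-\hat q\|\le\zeta,\qquad|q-1|\le\zeta\ \text{ on }\mathcal N.\tag{14}$$
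Hence $\operatorname{tr}T_n\xi^{\otimes n}\to1$ uniformly on $\mathcal N$. ∎

## Appendix E: The Proof of Theorem 6

Let $\beta_k(T)$ be the worst-case error when $k$ copies are replaced. It is nondecreasing in $k$. Let $\beta^t(T)$ denote $\beta(T)$ for the neighborhood $\mathcal C(t,0)$. Put
$$\Omega_k=\binom nk^{-1}\sum_{|A|=k}\sigma^{\otimes A^c}\otimes\int\xi^{\otimes A}d\xi,\qquad w_k=\binom nkt^k(1-t)^{n-k}.$$
For symmetric $T\ge0$, Theorem 1 and the binomial expansion give
$$\operatorname{tr}T\Omega_k\le\beta_k(T)\le(n+1)^{d^2}\operatorname{tr}T\Omega_k,\qquad\sum_kw_k\operatorname{tr}T\Omega_k\le\beta^t(T)\le\sum_kw_k\beta_k(T).\tag{15}$$

The next lemma lets us combine $\Pi_n$ with any other test.

**Lemma 5.** *Every $\hat p_{j,x}$, and hence $\Pi_n$, commutes with every $\Omega_k$.*

*Proof.* Write $M_U=UMU^\dagger$, and let $dU$ and $dV$ denote Haar measure. The polynomial $\operatorname{tr}X^j$ is a linear combination of $j$th powers of linear forms. By invariance, it is also a linear combination of the functions $\int(\operatorname{tr}M_UX)^jdU$.

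It follows that $\hat p_{j,x}$ is a linear combination of Taylor coefficients in $(y,z)$ of operators
$$\int e^{z\operatorname{tr}\sigma M_U}(I+yM_U)^{\otimes n}dU.$$
Also, $\binom nk\Omega_k$ is the coefficient of $y^k$ in $\int(\sigma+y\xi)^{\otimes n}d\xi$. After substituting $N=z(M+I/y)$ for $yz\ne0$, it suffices to show that
$$L_n=\int e^{\operatorname{tr}\sigma N_U}N_U^{\otimes n}dU\qquad\text{and}\qquad\Xi_n=\int(\sigma+C_V)^{\otimes n}dV$$
commute for all matrices $N$ and $C$.

Define the entire functions
$$\chi(X)=\int e^{\operatorname{tr}XC_V}dV,\qquad\Gamma(X,g)=\int e^{\operatorname{tr}N_UX}\chi(gN_U)\,dU.$$
Both are invariant under simultaneous unitary conjugation of their arguments. By analytic continuation, they are invariant under simultaneous conjugation by any invertible matrix. In particular, $\chi(gN_U)=\chi(N_Ug)$. Summing the exponential series gives
$$\sum_n\frac{\operatorname{tr}g^{\otimes n}L_n\Xi_n}{n!}=\Gamma\big(\sigma(I+g),g\big),\qquad\sum_n\frac{\operatorname{tr}g^{\otimes n}\Xi_nL_n}{n!}=\Gamma\big((I+g)\sigma,g\big).$$
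For small $g$, conjugation by $I+g$ carries the first pair of arguments to the second. So the two series agree, degree by degree in $g$. The operators $g^{\otimes n}$ span the symmetric operators, and therefore $L_n\Xi_n=\Xi_nL_n$. ∎

*Proof of Theorem 6.* Write $S=S_\rho$. Since $\sigma>0$, we have $P(\gamma)=1$ for $\gamma\ge\|\sigma^{-1}\|$. Hence $S_\rho(x)$ is jointly continuous in $\rho\in\mathcal D$ and $x\in[0,1]$, and $S(1)=0$.

**Part I.** We relate $S$ to $R_\rho$. The function $E$ decreases strictly from $1$ until it reaches $0$. For $x\in(0,1)$, let $u_x$ solve $E(u_x)=x$, so that $u_x\ge1-x$. Put
$$t_x=\frac x{u_x+x},\qquad\Lambda(u)=\int_0^uP(\gamma)\frac{d\gamma}\gamma.$$
The bracket in (6), at $\varepsilon=x$, is nonnegative up to $u_x$ and nonpositive afterwards. The bracket in (4), at $(t_x,0)$, changes sign in the same way at $u_x+x$. Integrating gives
$$S(x)=\max_{u>0}\Big\{(1-x)\Big(1+\log\frac u{1-x}\Big)-\Lambda(u)\Big\},\qquad R_\rho(t_x,0)=1-x+\log(u_x+x)-\Lambda(u_x).$$
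The maximum is attained at $u_x$, because the derivative in $u$ is $(E(u)-x)/u$.

Using the trial value $u=u_x$ in $S(y)$, we obtain
$$S(y)+\mathrm{kl}(y\|t_x)\ge R_\rho(t_x,0)+\Big(y\log\frac yx-y+x\Big),\tag{16}$$
with equality at $y=x$. By continuity, (16) holds for all $y\in[0,1]$. The term in parentheses is positive for $y\ne x$.

**Part II.** We prove achievability. By (15), symmetric $T_n\ge0$ satisfy
$$\beta_{\lfloor xn\rfloor}(T_n)\le e^{n\,\mathrm{kl}(x\|t_x)+o(n)}\beta^{t_x}(T_n).\tag{17}$$
Theorem 3 and the equality in (16) show that $\Pi_n$ attains $S(x)$ for every $x\in(0,1)$. Since $\beta_k$ is monotone in $k$ and $S$ is uniformly continuous, a finite grid of values of $x$ gives
$$\beta_k(\Pi_n)\le e^{-nS(k/n)+o(n)}\quad\text{uniformly in }0\le k\le n.\tag{18}$$

For $\varepsilon_0>0$, let $\mathcal N=(1-\varepsilon_0)\rho+\varepsilon_0\mathcal D$, and let $R$ be below the claimed exponent. For each $\xi\in\mathcal N$, apply Lemma 4 and (17) with $\xi$ in place of $\rho$. They give $\theta_\xi>0$ such that $\beta_{\lfloor\varepsilon n\rfloor}(\{H_n^\xi\le\theta_\xi\})\le e^{-nR}$ for large $n$. The detector (13) built from these thresholds has exponent at least $R$.

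To prove reliability, it suffices by symmetry to consider null states $\rho^{\otimes(n-k)}\otimes\omega_k$ with $k=\lfloor\varepsilon_0n\rfloor$ and $\omega_k$ symmetric. By Theorem 1, every sequence of such states has a subsequence along which
$$\operatorname{tr}\hat q\,(\rho^{\otimes(n-k)}\otimes\omega_k)\to\int q\big((1-\varepsilon_0)\rho+\varepsilon_0\xi\big)\,d\nu(\xi)$$
for every polynomial $q$. Reliability now follows from (14).

**Part III.** We prove the converse, first for $\varepsilon_0=0$. Suppose that an admissible detector satisfies
$$\beta_{\lfloor\varepsilon n\rfloor}(T_n)\le e^{-n(S(\varepsilon)+2\zeta)}$$
along a subsequence, for some $\zeta>0$. We may assume that $T_n$ is symmetric.

Since $\Pi_n$ is reliable, $T_n'=\Pi_nT_n\Pi_n$ is admissible. Lemma 5 gives $\Pi_n\Omega_k\Pi_n\le\Omega_k$, and we also have $T_n'\le\Pi_n$. Hence
$$\operatorname{tr}T_n'\Omega_k\le\min\{\beta_k(T_n),\beta_k(\Pi_n)\}.\tag{19}$$

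Choose $0<x'<x<\varepsilon$ such that $S\le S(\varepsilon)+\zeta$ on $[x',\varepsilon]$. Take $t=t_x$, and recall that $w_k\le e^{-n\,\mathrm{kl}(k/n\|t)}$. There are two cases.

- If $k/n\in[x',\varepsilon]$, the first bound in (19) and (16) give $w_k\operatorname{tr}T_n'\Omega_k\le e^{-n(R_\rho(t,0)+\zeta)}$.
- Otherwise the second bound in (19), with (18) and (16), gives $w_k\operatorname{tr}T_n'\Omega_k\le e^{-n(R_\rho(t,0)+\zeta')+o(n)}$ for some $\zeta'>0$ independent of $k$.

By (15), the exponent of $\beta^t(T_n')$ exceeds $R_\rho(t,0)$ along the subsequence. This contradicts Theorem 2.

Finally let $\varepsilon_0>0$. For $0<x<\varepsilon_0$ and $\xi\in\mathcal D$, the state $((1-x)\rho+x\xi)^{\otimes n}$ is a mixture of null states, up to a part of weight $o(1)$. So an admissible detector is admissible for this state, and its exponent is at most $S_{(1-x)\rho+x\xi}(\varepsilon)$. Letting $x\uparrow\varepsilon_0$ and minimizing over $\xi$ completes the proof. ∎
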